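\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,booktabs,array,enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\setlist{itemsep=3pt,topsep=5pt}
\title{Online Transportation via Request-Dependent Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
The Online Transportation problem asks for requests in a metric space to be assigned, on arrival and without later revision, to $m$ facilities of limited capacity, at minimum total distance. No deterministic algorithm has a competitive ratio below $2m-1$ \cite{kp93,kmv94}. The best known upper bound, due to Jeang \cite{j26}, is $\rho(m-1)+1$ with $\rho\approx5.64$. Its proof optimizes two functions jointly over all shifts of a geometric sequence of search scales.

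We give a short, elementary proof of this bound, with $60/11\approx5.45$ in place of $\rho$. Our algorithm keeps the virtual depth-first searches of \cite{ampu26,j26}, but settles conflicts by unrounded bottleneck distance instead of by search scale. Requests then need not share their scales, and it is enough for each to take the better of two starting values. A few more lines lower the coefficient to $2/\ln(3/2)\approx4.93$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A service that sends drivers to parking garages has to answer each driver before it knows who will come next. Every space it hands out is lost to later drivers, some of whom may have no good alternative. Online transportation \cite{kp00} measures how much extra travel this lack of foresight causes.

An instance consists of a metric space $(X,d)$ and a set $G\subseteq X$ of $m$ garages, where garage $h$ has a positive integer capacity $c(h)$. These data are available from the start. Requests $x_1,\ldots,x_N\in X$, with $N\le\sum_h c(h)$, are then revealed in order. Before the next one is revealed, request $t$ must be given a permanent space in some garage $h$ that is not yet full, at cost $d(x_t,h)$.

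We write $\ALG$ for the total paid by the online algorithm and $\OPT$ for the cost of a cheapest assignment of all requests that respects the capacities. The algorithm is $R$-competitive if $\ALG\le R\OPT$ always holds. We seek a ratio that depends on $m$ alone, however large the capacities are.

\subsection{Progress on the problem}

For unit capacities, the best deterministic ratio is exactly $2m-1$, by results of Kalyanasundaram and Pruhs~\cite{kp93} and of Khuller, Mitchell, and Vazirani~\cite{kmv94}. Kalyanasundaram and Pruhs~\cite{kp98} conjectured that larger capacities do not change this value.

The first bound linear in $m$ was the ratio $8m-5$ of Harada and Itoh~\cite{hi25}, whose algorithm searches a minimum spanning tree of the garages. Arndt, Moseley, Pruhs, and Uetz~\cite{ampu26} reached $8m-7$ with a simpler method, in which virtual cars make depth-first tours at doubling scales and evict one another. Seth, Das, and Raghvendra~\cite{sdr26} obtained about $6.66m-2.89$ by a primal-dual argument.

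Jeang~\cite{j26} returned to virtual cars and proved the ratio $\rho(m-1)+1$, where $\rho=5.635\ldots$. That algorithm adds two ideas to \cite{ampu26}. A car's initial priority is proportional to its distance from the nearest garage, and the common sequence of scales is shifted to suit the tree. Bounding the best shift takes an integral inequality for edge lengths within a factor of two, followed by a reduction to that case.

We use both of Jeang's ideas, but apply the shift to each request separately. This replaces the optimization by a two-case inequality for a single edge. Our algorithm is thus a modification of Jeang's: we prove the guarantee of \cite[Theorem~1]{j26}, with a smaller coefficient, for the modified algorithm.

\begin{center}
\small
\begin{tabular}{@{}p{0.55\textwidth}l@{}}
\toprule
Deterministic algorithm & Competitive ratio \\
\midrule
Harada--Itoh~\cite{hi25} & $8m-5$ \\
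Arndt--Moseley--Pruhs--Uetz~\cite{ampu26} & $8m-7$ \\
Seth--Das--Raghvendra~\cite{sdr26} & $\approx6.66m-2.89$ \\
Jeang~\cite{j26} & $\approx5.64(m-1)+1$ \\
Theorem~\ref{thm:main} & $\frac{60}{11}(m-1)+1$ \\
Proposition~\ref{prop:continuous} & $\approx4.93(m-1)+1$ \\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:overview} outlines the argument. The algorithm is defined in Section~\ref{sec:description} and analyzed in Section~\ref{sec:analysis}, without appeal to any result of the papers above.

\subsection{Related work}

The swapping argument and the counting of cars at each threshold come from Arndt et al.~\cite{ampu26}, who credit the use of movable cars to Antoniadis et al.~\cite{abnps19}. Our Lemma~\ref{lem:counts} adapts Jeang's version of that count, and the estimate for repeated tours in Lemma~\ref{lem:route} appears in both \cite{ampu26} and \cite{j26}. The eviction process is the deferred acceptance procedure of Gale and Shapley~\cite{gs62}, run one applicant at a time as by McVitie and Wilson~\cite{mw71}. Averaging over the starting point of a geometric sequence of tours is familiar from the minimum latency problem~\cite{gk98}.

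The approach of \cite{sdr26} is different. It extends Robust Matching~\cite{r16} and also gives better bounds in Euclidean spaces, which we do not address.

\section{Proof Overview}
\label{sec:overview}

\subsection{Virtual evictions and actual assignments}

Each request is represented in a simulation by a virtual car, which may be moved after it has parked. An arrival starts a chain of evictions that ends when some car takes an empty space. The real request is sent straight to that space. The real and virtual garages then hold equal numbers of cars, and the real trip is no longer than the chain. It therefore suffices to bound virtual travel.

\subsection{Terminology: origins, routes, and priorities}

\begin{description}[leftmargin=0pt]
\item[Origin.] A garage nearest to the request. The virtual car starts there.
\item[Route.] A walk from the origin through all garages, fixed when the request arrives. The car only moves forward along it.
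\item[Priority.] A number attached to a car \emph{and a garage}. When too many cars want a garage, the one with the largest number leaves.
\end{description}

\subsection{The main proof ideas}

In \cite{ampu26,j26}, a car's priority is determined by the scale of its current tour, and all cars use one sequence of scales. Here priorities do not refer to routes at all. The counting argument still works, and it reduces the whole problem to a condition on a single car: its route must reach each garage by a deadline that depends on its priority there.

Let $\delta$ be the distance from a request to its origin. Tours at scales $3\delta,6\delta,12\delta,\ldots$ already meet the deadlines needed for the ratio $6(m-1)+1$. They approach that bound only when most tree edges lie just below one of these scales. Such edges are cheap for the sequence $\frac52\delta,5\delta,10\delta,\ldots$, so the better of the two sequences beats $6$, by enough to give $60/11$.

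\section{Algorithm Description}
\label{sec:description}

With one garage there is nothing to decide, so let $m\ge2$ and put $n=m-1$. All ties are broken by fixed rules.

\subsection{The spanning tree and the priorities}

Let $T$ be a minimum spanning tree of $G$ under $d$, and let $w_e>0$ be the length of its edge $e$. The \emph{bottleneck distance} $\beta(g,h)$ is the largest edge length on the path from $g$ to $h$ in $T$, with $\beta(g,g)=0$. For $u\ge0$, deleting the edges longer than $u$ splits $T$ into \emph{$u$-components}. Two garages $g,h$ share a $u$-component if and only if $\beta(g,h)\le u$.

Let $g_t$ be a garage nearest to $x_t$, and let $\delta_t=d(x_t,g_t)$. The priority of car $t$ at garage $h$ is
\begin{equation}
 p_t(h)=\max\{2\delta_t,\ \beta(g_t,h)\}.
 \label{eq:priority}
\end{equation}

\subsection{The search scales and the routes}
\label{sec:routes}

The quantities in this subsection depend on the request $t$, which we mostly omit from the notation. Put $s=\delta_t$ if $\delta_t>0$, and $s=\frac12\min_e w_e$ otherwise. For a \emph{starting value} $r\in[2,3]$, let $k_e(r)$ be the least integer $k\ge0$ with $w_e\le2^krs$, and define
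\begin{equation}
 z_e(r)=\frac{w_e}{2^{k_e(r)}s},\qquad S(r)=\sum_{e\in T}z_e(r).
 \label{eq:objective}
\end{equation}
In words, $z_e(r)$ is obtained by halving $w_e/s$ until it is at most $r$. Car $t$ chooses the value $r\in\{\frac52,3\}$ for which $S(r)/(r-1)$ is smaller.

For $j=0,1,2,\ldots$, \emph{tour $j$} is a depth-first walk from $g_t$ back to $g_t$ that crosses each edge of the $(2^jrs)$-component of $g_t$ twice. The route of car $t$ consists of these tours in order, up to the first one that covers $T$. The car's \emph{stops} are its first visits to the $m$ garages, beginning with $g_t$. Let $L_t(h)$ be the length of the route up to the stop at $h$.

\subsection{The virtual algorithm and actual assignments}

When request $t$ arrives, car $t$ is placed at its first stop and becomes the active car. Whenever the active car is at a stop $h$, one of two rules applies.
\begin{enumerate}[label=\arabic*.]
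 \item If $h$ has an empty virtual space, the active car parks in it. The real request $x_t$ is assigned to $h$, and the arrival is complete.
 \item Otherwise, among the active car and the $c(h)$ cars parked at $h$, one with the largest priority at $h$ is \emph{turned away}, and the others park at $h$. The car turned away is now the active car. It follows its own route to its next stop.
\end{enumerate}

\section{Algorithm Analysis}
\label{sec:analysis}

After stating the guarantee, we reduce it to a condition on individual routes and then verify that condition.

\subsection{The main guarantee}

\begin{theorem}\label{thm:main}
For every metric space, every set of $m$ garages with arbitrary capacities, and every request sequence, the deterministic algorithm of Section~\ref{sec:description} satisfies
\[
 \ALG\le\Bigl[\frac{60}{11}(m-1)+1\Bigr]\OPT.
\]
In particular, it is $\bigl(\rho(m-1)+1\bigr)$-competitive for the constant $\rho\approx5.64$ of \cite{j26}.
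\end{theorem}

\subsection{Properties of the priorities}

We have $\beta(g,h)\le d(g,h)$, since otherwise exchanging the longest edge of the path from $g$ to $h$ for the edge $\{g,h\}$ would shorten $T$. Hence $\beta(g_t,h)\le\delta_t+d(x_t,h)$ by the triangle inequality. Also $\delta_t\le d(x_t,h)$ for every garage $h$. It follows that
\begin{equation}
 p_t(h)\le\delta_t+d(x_t,h)
 \qquad\text{and}\qquad
 \sum_t\delta_t\le\OPT.
 \label{eq:basic}
\end{equation}

\subsection{Termination, feasibility, and cost}

\begin{lemma}[Simulation]\label{lem:simulation}
Once car $t$ has been turned away from $h$, that garage stays full of cars whose priorities at $h$ are at most $p_t(h)$. Every arrival ends with a feasible assignment. If $f_t$ is the garage holding car $t$ after the last arrival, then
\begin{equation}
 \ALG\le\sum_t\delta_t+\sum_tL_t(f_t).
 \label{eq:cost}
\end{equation}
\end{lemma}
\begin{proof}
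The first claim is true just after car $t$ is turned away. It remains true because rule~2 keeps $h$ full and never raises the largest priority parked there.

If a car were turned away from all $m$ garages, other cars would fill every space, contrary to $N\le\sum_hc(h)$. So a car that is turned away always has a next stop. Each car makes at most $m$ stops, so every arrival ends with rule~1. Rule~2 changes no occupancy, and rule~1 adds one virtual car and one real request to the same garage. Real and virtual occupancies are therefore equal, and the assignment is feasible.

During arrival $t$, each new active car leaves from the garage where the previous one stopped. Their movements form one walk from $g_t$ to the garage assigned to $x_t$, so that assignment costs at most $\delta_t$ plus the length of the walk. Over the whole input, car $t$ travels exactly $L_t(f_t)$. Summing gives~\eqref{eq:cost}.
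\end{proof}

\subsection{Counts at each priority threshold}

Throughout this subsection, suppose that a number $R>0$ satisfies
\begin{equation}
 L_t(h)\le R\,\bigl(p_t(h)-\delta_t\bigr)
 \qquad\text{for all requests $t$ and garages $h$.}
 \label{eq:deadline}
\end{equation}
Measure the final progress of car $t$ by
\[
 \lambda_t=\delta_t+\frac{L_t(f_t)}{R}.
\]
Condition~\eqref{eq:deadline} has two consequences.
\begin{enumerate}[label=(\alph*)]
 \item $\lambda_t\le p_t(f_t)$.
 \item If $p_t(h)<\lambda_t$, then $L_t(h)<L_t(f_t)$, so car $t$ was turned away from $h$.
\end{enumerate}

\begin{lemma}[Threshold counts]\label{lem:counts}
For every feasible assignment $t\mapsto h_t$ and every $u\ge0$,
\[
 \bigl|\{t:\lambda_t\le u\}\bigr|\ge\bigl|\{t:p_t(h_t)\le u\}\bigr|.
\]
\end{lemma}
\begin{proof}
For a $u$-component $Q$, let $c(Q)$ be its total capacity and let
\[
 E_Q=\{t:g_t\in Q,\ 2\delta_t\le u\}.
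\]
These sets are disjoint. By~\eqref{eq:priority}, for any $h\in Q$ we have $p_t(h)\le u$ if and only if $t\in E_Q$. Thus at most $\min\{|E_Q|,c(Q)\}$ requests have both $h_t\in Q$ and $p_t(h_t)\le u$. It suffices to find this many cars in $E_Q$ with $\lambda_t\le u$, and then sum over $Q$.

If every car in $E_Q$ qualifies, we are done. Otherwise some $t\in E_Q$ has $\lambda_t>u\ge p_t(h)$ for all $h\in Q$. By~(b), it was turned away from every garage of $Q$. By Lemma~\ref{lem:simulation}, the final configuration then has $c(Q)$ cars $i$ in $Q$, each with $p_i(f_i)\le u$. All of them belong to $E_Q$, and all have $\lambda_i\le u$ by~(a).
\end{proof}

\begin{theorem}[Cost for given routes]\label{thm:routes}
If the routes satisfy~\eqref{eq:deadline}, then $\ALG\le(R+1)\OPT$.
\end{theorem}
\begin{proof}
Let $t\mapsto h_t$ be an optimal assignment. Taking complements in Lemma~\ref{lem:counts} and using~\eqref{eq:basic},
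\begin{align*}
 \sum_t\lambda_t=\int_0^\infty\bigl|\{t:\lambda_t>u\}\bigr|\,du
 &\le\int_0^\infty\bigl|\{t:p_t(h_t)>u\}\bigr|\,du\\
 &=\sum_tp_t(h_t)\le\sum_t\delta_t+\OPT.
\end{align*}
The terms $\delta_t$ cancel, leaving $\sum_tL_t(f_t)\le R\OPT$. Now apply~\eqref{eq:cost} and $\sum_t\delta_t\le\OPT$.
\end{proof}

\subsection{Bounding the length of a route}

From here on we consider one request $t$, with the notation of Section~\ref{sec:routes}.

\begin{lemma}[Route length]\label{lem:route}
For any starting value $r\in[2,3]$ and any garage $h$,
\[
 L_t(h)\le\frac{4S(r)}{r-1}\,\bigl(p_t(h)-\delta_t\bigr).
\]
\end{lemma}
\begin{proof}
Since $L_t(g_t)=0$, assume $h\ne g_t$. The choice of $s$ then gives $p_t(h)\ge2s$ and $\delta_t\le s$. Let tour $j$ be the first to visit $h$. An edge $e$ is not used before tour $k_e=k_e(r)$. If $k_e\le j$, tours $0,\ldots,j$ cross it at most $2(j-k_e+1)\le2^{j-k_e+1}$ times. Therefore
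\[
 L_t(h)\le\sum_e2^{j-k_e+1}w_e=2^{j+1}s\,S(r).
\]
It remains to check that $p_t(h)-s\ge2^{j-1}(r-1)s$. For $j=0$, this follows from $p_t(h)\ge2s$ and $r\le3$. For $j\ge1$, tour $j-1$ missed $h$, so $p_t(h)\ge\beta(g_t,h)>2^{j-1}rs$, and we subtract $s\le2^{j-1}s$.
\end{proof}

\subsection{The two-scale bound and completion of the proof}

Because $z_e(3)\le3$, at most one more halving is needed to bring it down to any $r\in[2,3]$. That is,
\begin{equation}
 z_e(r)=\begin{cases}
 z_e(3),&z_e(3)\le r,\\
 z_e(3)/2,&z_e(3)>r.
 \end{cases}
 \label{eq:halving}
\end{equation}

\begin{lemma}[Two-scale bound]\label{lem:two}
The chosen starting value $r\in\{\frac52,3\}$ satisfies $S(r)/(r-1)\le\frac{15}{11}n$.
\end{lemma}
\begin{proof}
Fix an edge and write $z=z_e(3)$. By~\eqref{eq:halving}, the sum $2z_e(3)+z_e(\frac52)$ equals $3z$ when $z\le\frac52$, and equals $\frac52z$ when $\frac52<z\le3$. In both cases it is at most $\frac{15}2$. Let $\sigma$ be the smaller of the two values of $S(r)/(r-1)$. Summing over the $n$ edges gives
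\[
 \tfrac{11}2\sigma=2\cdot2\sigma+\tfrac32\sigma\le2S(3)+S(\tfrac52)\le\tfrac{15}2n.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m=1$ we have $\ALG=\OPT$. For $m\ge2$, Lemmas~\ref{lem:route} and~\ref{lem:two} give~\eqref{eq:deadline} with $R=\frac{60}{11}(m-1)$, and Theorem~\ref{thm:routes} applies.
\end{proof}

\subsection{A smaller coefficient from more starting values}

The following refinement is not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:continuous}
Every request has a starting value $r\in[2,3]$ with $S(r)/(r-1)\le n/(2\ln\frac32)$. If each car uses such a value, then
\[
 \ALG\le\Bigl[\frac{2}{\ln(3/2)}(m-1)+1\Bigr]\OPT.
\]
\end{proposition}
\begin{proof}
Let $\mu$ be the measure on $[2,3]$ with density $r^{-2}$ and an extra mass $\frac1{12}$ at $r=3$. Then $\mu([v,3])=\frac1v-\frac14$ for $v\in[2,3]$, and $\int(r-1)\,d\mu=\ln\frac32$. Write $z=z_e(3)$. By~\eqref{eq:halving}, the integral $\int z_e(r)\,d\mu$ equals $\frac z4\le\frac12$ if $z\le2$, and equals $\frac z8+\frac z2\bigl(\frac1z-\frac14\bigr)=\frac12$ otherwise. So $\int S(r)\,d\mu\le n/2$, and the required $r$ exists. It can be found by inspecting the steps of $S$, which has at most $n$ jumps. Lemma~\ref{lem:route} and Theorem~\ref{thm:routes} give the ratio.
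\end{proof}

\section{AI methodology}

An AI model, Claude, was asked for a simpler proof of the main theorem of \cite{j26}. It developed the modified algorithm and the proofs, building on the work credited in Section~\ref{sec:introduction}, and wrote this text. The proofs have not been refereed or formally verified.

\end{document}
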